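\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\M}{\mathbf{M}}
\newcommand{\SW}{\mathbf{S}}
\newcommand{\one}{\mathbf{1}}

\title{Incentive Contracts with Production Complementarities\\ and Peer Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve for optimal linear wage contracts in a team of risk-averse workers who
are linked by two arbitrary networks, one of complementarities in production and
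one of peer effects in effort costs. Workers may differ in productivity and risk
aversion. Profit is neither concave nor supermodular, and it can have
exponentially many local maxima. We show that the problem nevertheless has a
hidden order when no single worker receives more than the whole of marginal
output: the solutions of the firm's first-order conditions form a lattice, and
profit is supermodular on it. This yields a necessary and sufficient condition
for global optimality, a polynomial-time approximation scheme, and monotone
comparative statics. Strengthening any link raises every worker's effort, and all
investments in skills and links are complements. The bound on shares is sharp.
For every cap above one, it is NP-hard to come within a constant per worker of
the optimal profit.
\end{abstract}

\noindent\textbf{JEL Codes:} C61, D23, D85, D86, L23

\section{Introduction}

Co-workers affect each other in two ways. One worker's effort can make another's
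more productive, as when an engineer's design raises the return to a salesperson's
calls. For \citet{AD72}, this is what defines team production. One worker's effort
can also make another's less costly, through help or social pressure, as
\citet{MM09} find among supermarket cashiers. Firms seem to take such links into
account. In steel finishing lines, for example, incentive pay, teamwork and
training tend to be adopted together \citep{ISP97}.

How should a firm pay its workers when both kinds of link are present?
\citet{CMO24} answer this question for the second kind. With additive output, the
workers' reactions to each other do not depend on the contract, and optimal
incentives solve a linear system. They regard a model with both channels as the
more complete one, and they explain what stands in its way. With complementarities
in production, a worker who holds a larger share of output also reacts more
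strongly to her colleagues, so the contract changes the network through which it
acts. They note that no explicit characterization is available for general
networks and unequal productivities.

This paper solves the model with both channels. We keep their linear contracts,
CARA preferences and normal noise, and add an arbitrary network of bilateral
complementarities to output. Links may be as strong as is consistent with the
existence of an equilibrium when every worker is a full residual claimant. The
firm's problem is then far from concave. A group of workers can be worth strong
incentives jointly but not one at a time, and the firm has to decide which of many
overlapping groups to motivate. Our main result is that this problem is tractable
if each worker's share of output is capped at one, and intractable under every
larger cap.

We first identify the structure behind the positive half
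(Proposition~\ref{p:lattice}). Optimal shares follow the textbook rule, with a
centrality in place of the worker's own contribution to output. The rule may have
many solutions. We describe each solution by the workers' efforts together with
two shadow values per worker, and we order solutions by these numbers. In this
order the solutions form a lattice, and profit is supermodular on that lattice,
although it is supermodular neither in shares nor in efforts. It follows that every
worker's effort rises with every link and every productivity
(Proposition~\ref{p:cs}).

Second, we determine which solution is best (Proposition~\ref{p:global}). A
contract is globally optimal if and only if it can be supported by bilateral
transfer prices between the workers' units. Linear programming then delivers a
contract within any $\epsilon$ of the optimum, in time polynomial in the number of
workers, the size of the parameters and $1/\epsilon$.

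Third, we show that the cap cannot be relaxed (Proposition~\ref{p:hard}). Once
shares may exceed one by any amount, a chain of complementary workers can turn the
teams at its two ends into substitutes. Approximating the optimal profit is then
NP-hard, even without peer effects.

Finally, we turn to organizational design. Optimal profit is supermodular in
productivities, production links and peer links (Proposition~\ref{p:design}). The
value of a workforce is therefore a convex game. In a regular organization with
identical workers, a single common contract is optimal.

\bigskip
\noindent\textbf{Related Literature -} We build on the team model of \citet{H82},
the linear contracts of \citet{HM87} and the network game of \citet{BCZ06}, as
combined by \citet{CMO24}. Their incentive rule is the special case of ours with
additive output and a slack cap.

The closest work on production complementarities is by \citet{DGS23,DGS24}. For
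general smooth technologies they derive a necessary balance condition involving
productivity and centrality, and our first-order rule is its counterpart under CARA
preferences. With quadratic output they obtain closed forms when the
complementarity matrix has rank one, and, given the set of active workers, when
productivities are equal. We add a global theory that needs neither restriction.
Their agents have limited liability, and we do not solve that model. There all
bonuses come out of one residual, and the optimal team can be a maximum clique.

Among computational results, \citet{Z24} reduces team contracting to convex
programs for a class of strongly separable technologies, and \citet{Z26} gives
approximation guarantees for concave homogeneous ones. For discrete actions, in the
literature following \citet{DEFK23}, supermodular rewards rule out multiplicative
approximation, although additive schemes exist in special cases
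\citep{DDPP24,EFMS26}.

Our comparative statics belong to the tradition of \citet{T78}, \citet{MR90} and
\citet{HM94}, whose arguments start from an objective that is supermodular in the
choice variables. Ours is not, and the main new step is an inequality that holds
between stationary points (Lemma~\ref{l:exchange}). It uses functions with
increasing gradients, called ultramodular by \citet{MM05}. The linear program is a
local relaxation of the kind used for graphical models \citep{WJW05}. Such
relaxations are known to be exact for sums of supermodular terms \citep{TZ12}. We
take the idea of analyzing them through graph covers from \citet{V13} and
\citet{R12}.

\medskip
\noindent\textbf{Roadmap -} Section~\ref{s:model} presents the model, the incentive
rule and the comparative statics. Section~\ref{s:global} characterizes and computes
the global optimum. Section~\ref{s:hard} considers shares above one,
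Section~\ref{s:design} discusses organizational design, and Section~\ref{s:end}
concludes. Proofs are collected in the Appendix.

\section{The Model}\label{s:model}

\subsection{Basic Setup}

A risk-neutral firm employs workers $N=\{1,\dots,n\}$, who simultaneously choose
hidden efforts $e_i\ge0$. Output and effort costs are
\[
X=\theta'e+\tfrac12e'\HH e+\varepsilon,\qquad
\psi_i=\tfrac12e_i^2-e_i\sum_jg_{ij}e_j ,
\]
where $\varepsilon\sim\mathcal N(0,\sigma^2)$ and $\theta_i>0$ is $i$'s standalone
productivity. The \emph{production network} $\HH=(h_{ij})$ is symmetric, and the
\emph{peer network} $\G=(g_{ij})$ may be directed. Both are nonnegative with zero
diagonal. \citet{CMO24} study $\HH=0$, and our $\G$ is their $\lambda\G$. Vectors
and matrices are ordered entrywise, and ``increasing'' and ``raises'' are meant
weakly.

Worker $i$ is paid $\beta_i+\alpha_iX$, where the \emph{share} $\alpha_i$ lies in
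$[0,\bar\alpha]$. She has CARA utility over pay net of effort cost, with
coefficient $r_i>0$, and an outside option worth zero. Her risk premium is
$\frac12\kappa_i\alpha_i^2$, where $\kappa_i=r_i\sigma^2$. Let
\[
p=\theta+\HH e,\qquad w=\G e
\]
be the vectors of marginal products and of help received from peers. Best replies
are $e_i=\alpha_ip_i+w_i$. The fixed payments make participation constraints bind,
so we identify a contract with its shares. Expected profit is
\begin{equation}\label{e:profit}
\Pi(\alpha)=\theta'e+\tfrac12e'\HH e-\sum_i\psi_i-\tfrac12\sum_i\kappa_i\alpha_i^2,
\end{equation}
evaluated at equilibrium efforts. We write $V$ for its maximum.

\begin{assumption}\label{a:rho}
The spectral radius of $\G+\HH$ is below one.
\end{assumption}

\begin{assumption}\label{a:cap}
The cap satisfies $0<\bar\alpha\le1$.
\end{assumption}

We maintain both assumptions except in Section~\ref{s:hard}. Let
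$\D=\operatorname{diag}(\alpha)$. Every contract has the unique equilibrium
\[
e=\CC\D\theta,\qquad \CC=(\I-\G-\D\HH)^{-1},
\]
and $e\le E:=(\I-\G-\HH)^{-1}\theta$. Profit is smooth in $\alpha$, so an optimal
contract exists.

\subsubsection{Main Modeling Assumptions}

Assumption~\ref{a:rho} holds exactly when the workers' game has an equilibrium at
$\alpha=\one$. We impose no condition that would make the firm's problem concave.

Assumption~\ref{a:cap} applies to each worker separately. As in \citet{CMO24}, the
sum of the shares is unrestricted. A worker with $\alpha_i>1$ could secretly add a
dollar of her own to revenue and get back more than a dollar, so the cap
$\bar\alpha=1$ is a familiar kind of no-manipulation constraint \citep{I90}.

\subsection{Optimal Incentive Contracts}

An example shows why the usual tools do not apply.

\begin{example}[Weak and Strong Incentives]\label{ex:pair}
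Let $n=2$, $\G=0$, $\theta=\one$, $h_{12}=h=4/5$, $\bar\alpha=1$ and
$\kappa_1=\kappa_2\in(125/27,\,27/5)$. Profit has two strict local maxima, one with
both shares below $1/2$ and one with both above $5/6$. The better one depends on
risk (see Step~1 in Appendix~\ref{app:hard}). A firm made of $m$ such pairs has at
least $2^m$ local maxima.

Profit is not supermodular in shares, since its cross-partial at $\alpha=\one$ is
$-p_1p_2h/(1-h^2)$. In larger firms it is not supermodular in efforts either. If $i$
and $j$ are unlinked and both are linked to $k$, the term
$-\frac12\kappa_ke_k^2/p_k^2$ makes $e_i$ and $e_j$ substitutes.
\end{example}

We therefore describe a contract by a larger set of variables. A \emph{state} is a
vector $x=(e,z,v)\in\mathbb R_+^{3n}$. It determines $p$ and $w$ as above, and also
\[
y=\tfrac12\theta+\HH z+\G'v .
\]
For a contract $\alpha$, let $T_\alpha(x)$ be the state whose three entries for
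worker $i$ are
\begin{equation}\label{e:T}
\Big(\ \alpha_ip_i+w_i,\quad \alpha_iy_i+\alpha_i(1-\alpha_i)p_i+\tfrac12w_i,\quad
y_i+\tfrac12p_i+w_i\ \Big).
\end{equation}
This affine map has a unique fixed point $x(\alpha)$, the \emph{state of the
contract}. Its first part is equilibrium effort. If the output of each production
link is credited in halves to its two ends, then $z_i$ is the firm's shadow value of
$p_i$, and $v_i$ is its shadow value of $w_i$. Define
\begin{equation}\label{e:rule}
A_i(x)=\min\Big\{\bar\alpha,\ \frac{p_i\,c_i}{p_i^2+\kappa_i}\Big\},\qquad
c_i=y_i+\tfrac12p_i,
\end{equation}
and let $T(x)=T_{A(x)}(x)$. Call a contract \emph{stationary} if it satisfies the
Kuhn--Tucker conditions for maximizing $\Pi$ on $[0,\bar\alpha]^n$.

\begin{proposition}[Optimal Incentives]\label{p:lattice}
Under Assumptions~\ref{a:rho} and~\ref{a:cap}:
\begin{enumerate}
\item[(i)] The map $T$ is increasing. A contract is stationary if and only if it
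equals $A(x)$ for a fixed point $x$ of $T$, and $x$ is then its state. Ordered by
their states, the stationary contracts form a complete lattice.
\item[(ii)] Profit is supermodular on this lattice. If $\alpha$ and $\tilde\alpha$
are stationary, with join $\alpha\sqcup\tilde\alpha$ and meet
$\alpha\sqcap\tilde\alpha$, then
\[
\Pi(\alpha\sqcup\tilde\alpha)+\Pi(\alpha\sqcap\tilde\alpha)\ \ge\
\Pi(\alpha)+\Pi(\tilde\alpha).
\]
The optimal contracts form a sublattice with a least and a greatest element.
\end{enumerate}
\end{proposition}

To read the rule, solve \eqref{e:T} for $c$:
\[
c=\CC'\big(p+\G'w-\HH\D^2p\big).
\]
Thus $c_i$ is a weighted Bonacich centrality in the network $\G+\D\HH$ that the
contract creates. Without links $c_i=p_i=\theta_i$, and \eqref{e:rule} gives the
textbook share $\theta_i^2/(\theta_i^2+\kappa_i)$ up to the cap. If $\HH=0$,
$\theta=\one$, $\kappa_i=\kappa$ and the cap is slack, it reads
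$(1+\kappa)\alpha=\CC'\one+(\G\CC)'\G\CC\alpha$, which is Proposition~1 of
\citet{CMO24}. The two channels differ when risk is high. As $\sigma^2\to\infty$
shares vanish and $\kappa_i\alpha_i\to\theta_i[(\I-\G')^{-1}\theta]_i$, so only peer
links matter to first order.

The join and meet in the proposition are not coordinatewise. The join is found by
taking the coordinatewise maximum of the two states and iterating $T$. The cap
enters through the coefficient $\alpha_i(1-\alpha_i)$ in \eqref{e:T}, which is
nonnegative exactly when $\alpha_i\in[0,1]$.

\subsubsection*{Comparative Statics}

When a worker becomes more productive, the firm could respond by relying less on her
colleagues and sparing them some risk. The next result shows that it never asks less
effort of them.

\begin{proposition}[Stronger Links and Higher Productivity]\label{p:cs}
Fix $\kappa$ and $\bar\alpha\le1$.
\begin{enumerate}
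\item[(i)] At the greatest optimal contract, every worker's effort $e_i$, marginal
product $p_i$ and marginal reward $\alpha_ip_i$ are increasing in
$(\theta,\HH,\G)$. The same holds at the least optimal contract.
\item[(ii)] Profit is supermodular in $\alpha$ on $[0,\bar\alpha]^n$ for every firm
if and only if $\bar\alpha\le3/4$. In that case the greatest optimal vector of shares
is itself increasing in $(\theta,\HH,\G)$, and it is decreasing in every $\kappa_j$.
\end{enumerate}
\end{proposition}

When $\HH=0$, marginal products do not depend on $\G$, and part (i) says that shares
rise with every peer link, as in Proposition~3 of \citet{CMO24}. With production
links, the quantity that is monotone for every cap up to one is the reward per unit
of effort. The result also holds across the jumps in Example~\ref{ex:pair}.

\section{Finding the Optimal Contract}\label{s:global}

The optimum need not be the least or the greatest stationary contract. In a firm made
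of the pairs of Example~\ref{ex:pair}, some pairs may deserve strong incentives and
others weak ones. We now give a test for global optimality.

Say that $i$ and $j$ are \emph{linked} if $h_{ij}+g_{ij}+g_{ji}>0$, and treat each
worker as a separate unit of the firm. A \emph{plan} for unit $i$ consists of a share
$\alpha_i\in[0,\bar\alpha]$ and a proposed effort $e_j\in[0,E_j]$ for each $j$ linked
to $i$. A plan determines $p_i$, $w_i$, the effort $e_i=\alpha_ip_i+w_i\in[0,E_i]$
and the unit's profit
\[
\pi_i=\tfrac12(\theta_i+p_i)e_i-\tfrac12e_i^2+e_iw_i-\tfrac12\kappa_i\alpha_i^2 .
\]
A contract and its equilibrium induce a plan for every unit, and then
$\sum_i\pi_i=\Pi(\alpha)$. A system of \emph{transfer prices} specifies for each
linked pair a bounded payment $t_{ij}(e_i,e_j)=-t_{ji}(e_j,e_i)$ from unit $j$ to
unit $i$. These are accounting entries and do not affect wages.

For the running time, let $B$ be an integer that bounds $n$, all $\theta_i$,
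$1/\theta_i$ and $\kappa_i$, and the row sums of $(\I-\G-\HH)^{-1}$.

\begin{proposition}[Global Optimality]\label{p:global}
Under Assumptions~\ref{a:rho} and~\ref{a:cap}:
\begin{enumerate}
\item[(i)] A contract is optimal if and only if, for every $\epsilon>0$, there are
transfer prices at which the plan it induces for each unit $i$ comes within
$\epsilon$ of maximizing $\pi_i+\sum_jt_{ij}(e_i,e_j)$ over all plans of that unit.
\item[(ii)] There is a deterministic algorithm that, given rational parameters and
$\epsilon>0$, returns a contract with $\Pi(\alpha)\ge V-\epsilon$ in time polynomial
in the input length, $B$ and $1/\epsilon$.
\end{enumerate}
\end{proposition}

The condition in (i) is sufficient because transfers cancel. Its necessity says that
this nonconvex problem has no duality gap. To see why, let each unit choose a lottery
over plans, and require only that linked units agree on the distribution of their two
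efforts. This is a linear program, and the transfer prices are its multipliers. Any
feasible lotteries can be carried out in a larger firm that has many copies of each
worker, suitably rewired, and pays different copies differently. That firm can be
enlarged again until all copies of a worker are interchangeable. By
Proposition~\ref{p:lattice} the enlarged firm has a greatest optimal contract, which
must treat interchangeable workers alike. So the lotteries earn no more than an
ordinary contract.

\section{Shares Above One}\label{s:hard}

We now drop Assumption~\ref{a:cap} and set $\G=0$. The firm may offer any shares in
$[0,\bar\alpha]$ for which an equilibrium exists.\footnote{The equilibrium is then
unique. Workers with $\alpha_i=0$ exert no effort. Among the others, every entry of
$e$ is positive and exceeds the corresponding entry of $\D\HH e$, so $\D\HH$ has
spectral radius below one.}

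\begin{proposition}[Sharpness of the Cap]\label{p:hard}
For every $\bar\alpha\in(1,\infty]$ there is an $\epsilon>0$ such that it is NP-hard
to find a contract with $\Pi(\alpha)\ge V-\epsilon n$. This holds even if $\G=0$,
every worker has at most four links, the row sums of $\HH$ are at most $9/10$, and
all parameters come from a fixed finite set of rational numbers. Moreover, some firm
has two interchangeable workers who exert different efforts under every optimal
contract.
\end{proposition}

Here two workers are \emph{interchangeable} if some relabeling of the workforce
preserves all parameters and maps one to the other. The hard instances satisfy
Assumption~\ref{a:rho} and have $B=O(n)$. Hence, unless $\mathrm P=\mathrm{NP}$, an
algorithm as in Proposition~\ref{p:global} exists if and only if $\bar\alpha\le1$.
Without a cap, no efficiently computable formula can extend the rule of
\citet{CMO24} to production complementarities with heterogeneous workers.

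For intuition, expand output net of effort costs as a sum over walks
$i_1,\dots,i_k$ in the production network. Each walk contributes
\[
\tfrac12\,\theta_{i_1}\theta_{i_k}\ \prod_{j<k}h_{i_ji_{j+1}}\ \prod_{j}\alpha_{i_j}\
\Big[1+\sum_j(1-\alpha_{i_j})\Big].
\]
A worker with a share above one already works beyond the point where her marginal
cost equals her marginal product, and she lowers the value of every walk through her.
The firm may still want to give her such a share, in order to motivate a productive
but very risk-averse partner. The proof shows that a chain of such workers, of the
right length, reverses the sign of the interaction between its ends. Pairs as in
Example~\ref{ex:pair}, joined by these chains, then encode the maximum independent
set problem.

\section{Implications for Organizational Design}\label{s:design}

Return to $\bar\alpha\le1$. A firm can train a worker, integrate two jobs or improve
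a working relationship. These investments raise an entry of $\theta$, $\HH$ or $\G$.
Write $\omega=(\theta,\HH,\G)$, and let $V(\omega)$ be profit after contracts have
been reoptimized.

\begin{proposition}[Complementary Investments]\label{p:design}
The function $V$ is increasing, and
$V(\omega\vee\tilde\omega)+V(\omega\wedge\tilde\omega)\ge V(\omega)+V(\tilde\omega)$
whenever $\omega\vee\tilde\omega$ satisfies Assumption~\ref{a:rho}.
\end{proposition}

So each investment raises the return to every other one, anywhere in the
organization. The same is true of hiring. \citet{CMO24} leave open which workers a
firm should exclude when outside options differ. Let $V(S)$ be the optimal profit,
before paying for outside options, of the firm that employs only $S\subseteq N$.

\begin{corollary}[Hiring]\label{c:hire}
The set function $V(S)$ is supermodular. For any outside options $U_i$, the
workforces that maximize $V(S)-\sum_{i\in S}U_i$ are closed under unions and
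intersections, and the largest of them expands when any outside option falls.
\end{corollary}

In particular $V(S)$ is a convex game, so its core is nonempty \citep{S71}. The
surplus can be divided so that no group of workers gains by leaving to form its own
firm.

\begin{corollary}[Equal Treatment]\label{c:equal}
The greatest optimal contract pays interchangeable workers alike. Moreover, suppose
that $\theta_i=\theta_0$ and $\kappa_i=\kappa_0$ for all $i$, that
$\HH\one=h\one$, and that $\G\one=\G'\one=g\one$. Then one common contract is
optimal, and
\[
V=n\max_{0\le\alpha\le\bar\alpha}\Big\{\theta_0e-\tfrac12(1-h-2g)e^2
-\tfrac12\kappa_0\alpha^2\ :\ e=\frac{\alpha\theta_0}{1-g-\alpha h}\Big\}.
\]
\end{corollary}

The second statement does not require the networks to have any symmetry. It contrasts
with the limited-liability model of \citet{DGS23}, where it is optimal to pay only a
maximum clique of an unweighted network. It also contrasts with \citet{W04}, where
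complementarity and the need to rule out shirking equilibria lead to unequal pay for
identical workers.

\section{Concluding Remarks}\label{s:end}

Complementarities in production make the firm's problem nonconcave, but they leave it
ordered as long as no worker's share exceeds one. That order is enough to
characterize the optimum, to compute it and to sign its comparative statics on
arbitrary networks.

Our results concern linear contracts, quadratic payoffs and nonnegative links. The
solution is a fixed point selected by a linear program, and it is not a closed
formula. The approximation is additive, and we do not know whether the running time
can be made polynomial in $\log B$ and $\log(1/\epsilon)$. The key inequality uses
only a symmetric nonnegative interaction matrix and local values with increasing
gradients. It may therefore apply to other problems in which a policy changes the
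network through which it operates.

\begin{thebibliography}{99}\small
\setlength{\itemsep}{0pt}
\bibitem[Alchian and Demsetz(1972)]{AD72} Alchian, A. and H. Demsetz (1972):
``Production, information costs, and economic organization,'' \emph{American Economic
Review}, 62.
\bibitem[Alimonti and Kann(2000)]{AK00} Alimonti, P. and V. Kann (2000): ``Some
APX-completeness results for cubic graphs,'' \emph{Theoretical Computer Science}, 237.
\bibitem[Ballester et~al.(2006)]{BCZ06} Ballester, C., A. Calv\'o-Armengol and
Y. Zenou (2006): ``Who's who in networks. Wanted: The key player,''
\emph{Econometrica}, 74.
\bibitem[Chleb\'ik and Chleb\'ikov\'a(2006)]{CC06} Chleb\'ik, M. and
J. Chleb\'ikov\'a (2006): ``Complexity of approximating bounded variants of
optimization problems,'' \emph{Theoretical Computer Science}, 354.
\bibitem[Claveria-Mayol et~al.(2024)]{CMO24} Claveria-Mayol, M., P. Mil\'an and
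N. Oviedo-D\'avila (2024): ``Incentive contracts and peer effects in the workplace,''
arXiv:2406.11712.
\bibitem[Dasaratha et~al.(2023)]{DGS23} Dasaratha, K., B. Golub and A. Shah (2023):
``Equity pay in networked teams,'' arXiv:2308.14717.
\bibitem[Dasaratha et~al.(2024)]{DGS24} Dasaratha, K., B. Golub and A. Shah (2024):
``Incentive design with spillovers,'' arXiv:2411.08026.
\bibitem[Deo-Campo Vuong et~al.(2024)]{DDPP24} Deo-Campo Vuong, R., S. Dughmi,
N. Patel and A. Prasad (2024): ``On supermodular contracts and dense subgraphs,''
\emph{Proceedings of SODA}.
\bibitem[D\"utting et~al.(2023)]{DEFK23} D\"utting, P., T. Ezra, M. Feldman and
T. Kesselheim (2023): ``Multi-agent contracts,'' \emph{Proceedings of STOC}.
\bibitem[Ezra et~al.(2026)]{EFMS26} Ezra, T., M. Feldman, M. Molina and
M. Schlesinger (2026): ``Sources of complexity in multi-agent combinatorial
contracts,'' arXiv:2611.41397.
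\bibitem[Holmstr\"om(1982)]{H82} Holmstr\"om, B. (1982): ``Moral hazard in teams,''
\emph{Bell Journal of Economics}, 13.
\bibitem[Holmstr\"om and Milgrom(1987)]{HM87} Holmstr\"om, B. and P. Milgrom (1987):
``Aggregation and linearity in the provision of intertemporal incentives,''
\emph{Econometrica}, 55.
\bibitem[Holmstr\"om and Milgrom(1994)]{HM94} Holmstr\"om, B. and P. Milgrom (1994):
``The firm as an incentive system,'' \emph{American Economic Review}, 84.
\bibitem[Ichniowski et~al.(1997)]{ISP97} Ichniowski, C., K. Shaw and G. Prennushi
(1997): ``The effects of human resource management practices on productivity: A study
of steel finishing lines,'' \emph{American Economic Review}, 87.
\bibitem[Innes(1990)]{I90} Innes, R. (1990): ``Limited liability and incentive
contracting with ex-ante action choices,'' \emph{Journal of Economic Theory}, 52.
\bibitem[Marinacci and Montrucchio(2005)]{MM05} Marinacci, M. and L. Montrucchio
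(2005): ``Ultramodular functions,'' \emph{Mathematics of Operations Research}, 30.
\bibitem[Mas and Moretti(2009)]{MM09} Mas, A. and E. Moretti (2009): ``Peers at
work,'' \emph{American Economic Review}, 99.
\bibitem[Milgrom and Roberts(1990)]{MR90} Milgrom, P. and J. Roberts (1990): ``The
economics of modern manufacturing: Technology, strategy, and organization,''
\emph{American Economic Review}, 80.
\bibitem[Ruozzi(2012)]{R12} Ruozzi, N. (2012): ``The Bethe partition function of
log-supermodular graphical models,'' arXiv:1202.6035.
\bibitem[Shapley(1971)]{S71} Shapley, L. (1971): ``Cores of convex games,''
\emph{International Journal of Game Theory}, 1.
\bibitem[Thapper and \v{Z}ivn\'y(2012)]{TZ12} Thapper, J. and S. \v{Z}ivn\'y (2012):
``The power of linear programming for valued CSPs,'' \emph{Proceedings of FOCS}.
\bibitem[Topkis(1978)]{T78} Topkis, D. (1978): ``Minimizing a submodular function on
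a lattice,'' \emph{Operations Research}, 26.
\bibitem[Vontobel(2013)]{V13} Vontobel, P. (2013): ``Counting in graph covers: A
combinatorial characterization of the Bethe entropy function,'' \emph{IEEE
Transactions on Information Theory}, 59.
\bibitem[Wainwright et~al.(2005)]{WJW05} Wainwright, M., T. Jaakkola and A. Willsky
(2005): ``MAP estimation via agreement on trees: Message-passing and linear
programming,'' \emph{IEEE Transactions on Information Theory}, 51.
\bibitem[Winter(2004)]{W04} Winter, E. (2004): ``Incentives and discrimination,''
\emph{American Economic Review}, 94.
\bibitem[Zuo(2024)]{Z24} Zuo, S. (2024): ``Optimizing contracts in principal-agent
team production,'' arXiv:2405.20631.
\bibitem[Zuo(2026)]{Z26} Zuo, S. (2026): ``Distributional robustness of linear
contracts,'' arXiv:2604.24732.
\end{thebibliography}

\appendix
\section{Proofs}

\subsection{Proof of Proposition~\ref{p:lattice}}

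For later use we let the firm earn an extra amount $s'e$, where $s\ge0$. This does
not affect the workers. We add $s'e$ to $\Pi$ and $s$ to $y$, and we write
$\omega=(\theta,\HH,\G,s)$. The text is the case $s=0$. Then $(y,p,w)=b+\K x$, where
\[
b=\begin{pmatrix}\theta/2+s\\ \theta\\ 0\end{pmatrix},\qquad
\K=\begin{pmatrix}0&\HH&\G'\\ \HH&0&0\\ \G&0&0\end{pmatrix}.
\]
The matrix $\K$ is symmetric and nonnegative, and $b$ and $\K$ are linear and
increasing in $\omega$. For $y,p>0$ and $w\ge0$ let
\begin{align*}
f_i(\alpha_i,y,p,w)
&=(y+\tfrac12p)(\alpha_ip+w)-\tfrac12(\alpha_i^2p^2-w^2)-\tfrac12\kappa_i\alpha_i^2\\
&=\big[\alpha_ipy+\tfrac12\alpha_i(1-\alpha_i)p^2-\tfrac12\kappa_i\alpha_i^2\big]
+w(y+\tfrac12p)+\tfrac12w^2 .
\end{align*}
The gradient of $f_i$ in $(y,p,w)$ is \eqref{e:T}. The function $f_i$ is strictly
concave in $\alpha_i$, and its maximizer on $[0,\bar\alpha]$ is \eqref{e:rule}. By
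the envelope theorem, $F_i=\max_{\alpha_i}f_i$ is continuously differentiable and its
gradient gives $i$'s entries of $T$. Define
\[
L_\alpha(x)=\sum_if_i(\alpha_i,y_i,p_i,w_i)-\tfrac12x'\K x,\qquad
L(x)=\sum_iF_i(y_i,p_i,w_i)-\tfrac12x'\K x .
\]
Then
\begin{equation}\label{e:grad}
\nabla L_\alpha(x)=\K\,(T_\alpha(x)-x),\qquad \nabla L(x)=\K\,(T(x)-x).
\end{equation}
We write $T^\omega$ and $L^\omega$ when the parameters vary.

\begin{lemma}\label{l:mono}
The maps $T_\alpha$ and $T$ are continuous, nonnegative and increasing in
$(x,\omega)$. There is a state $\bar x$ such that $T(\bar x)\le\bar x$ and every
state with $x\le T(x)$ satisfies $x\le\bar x$. Each $T_\alpha$ has a unique fixed
point $x(\alpha)$, which is smooth in $(\alpha,\omega)$ and is the limit of the
iterates of $T_\alpha$ from $0$.
\end{lemma}

\begin{proof}
Since $\alpha_i\in[0,1]$, all coefficients in \eqref{e:T} are nonnegative. For the
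monotonicity of $T$, let $\phi(y,p)$ be the maximum over $\alpha_i$ of the bracket in
$f_i$. The bracket is linear in $y$ and convex in $p$, so $\phi$ is convex in each
variable separately. Also
\begin{equation}\label{e:reward}
\phi_y=A_ip=\min\Big\{\bar\alpha p,\ (y+\tfrac12p)\frac{p^2}{p^2+\kappa_i}\Big\}
\end{equation}
is increasing in $p$. So $\phi$ has increasing differences, and $\phi_p$ is
increasing in $y$. Thus $\nabla\phi$ is increasing. The other terms of $F_i$ form a
quadratic with nonnegative coefficients, so $\nabla F_i$ is increasing.

Both maps are bounded by the affine map $\bar T(x)=(p+w,\ y+p+w,\ y+p+w)$. Its linear
part is block triangular, with diagonal blocks $\G+\HH$ and
$\left(\begin{smallmatrix}\HH&\G'\\ \HH&\G'\end{smallmatrix}\right)$. The second
block has the same nonzero eigenvalues as $\HH+\G'$. By Assumption~\ref{a:rho} the
iterates of $\bar T$ converge from every starting point to one fixed point $\bar x$.
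If $x\le T(x)$, then $x\le\bar T^k(x)\to\bar x$. Finally, the linear part of
$T_\alpha$ lies between $0$ and that of $\bar T$, so its spectral radius is also
below one.
\end{proof}

At $x=x(\alpha)$ we have $e_i=\alpha_ip_i+w_i$, and hence
$\psi_i=\frac12(\alpha_i^2p_i^2-w_i^2)$. Also
$\frac12x'\K x=e'(y-\frac12\theta-s)$, and expected output is
$\frac12(\theta+p)'e$. Substituting gives the first identity below. The second
follows because $\nabla L_\alpha(x(\alpha))=0$ by \eqref{e:grad}:
\begin{equation}\label{e:env}
\Pi(\alpha)=L_\alpha(x(\alpha)),\qquad
\frac{\partial\Pi}{\partial\alpha_i}=\frac{\partial f_i}{\partial\alpha_i}
=p_iy_i+(\tfrac12-\alpha_i)p_i^2-\kappa_i\alpha_i .
\end{equation}
Since $f_i$ is strictly concave in $\alpha_i$, the contract $\alpha$ is stationary if
and only if $\alpha=A(x(\alpha))$, and $x(\alpha)$ is then a fixed point of $T$.
Conversely, if $x=T(x)$, then $x=x(A(x))$ by uniqueness, so $A(x)$ is stationary and
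\begin{equation}\label{e:value}
L(x)=\Pi(A(x)).
\end{equation}
Tarski's theorem, applied to $T$ on $[0,\bar x]$, completes the proof of (i).

Part (ii) rests on two lemmas. The first says that $L$ rises along monotone
iterations in either direction.

\begin{lemma}\label{l:ascent}
If $x\le T(x)$, the iterates of $T$ from $x$ converge to the least fixed point
$x^\uparrow$ above $x$, and $L(x^\uparrow)\ge L(x)$. If $x\ge T(x)$, they converge to
the greatest fixed point $x^\downarrow$ below $x$, and $L(x^\downarrow)\ge L(x)$.
\end{lemma}

\begin{proof}
The iterates are monotone and bounded, and $T$ is continuous and increasing, so they
converge to the stated fixed points. Let $d=T(x)-x$ and $x_t=x+td$ for $t\in[0,1]$.
If $d\ge0$, then $T(x_t)\ge T(x)\ge x_t$, so
$\frac{d}{dt}L(x_t)=d'\K(T(x_t)-x_t)\ge0$. If $d\le0$, then $T(x_t)\le T(x)\le x_t$,
and the derivative is again nonnegative. Hence $L(T(x))\ge L(x)$. Iterate and pass to
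the limit.
\end{proof}

\begin{lemma}\label{l:exchange}
Let $\omega\le\tilde\omega$, $x=T^\omega(x)$ and
$\tilde x=T^{\tilde\omega}(\tilde x)$. Then
\[
L^{\tilde\omega}(x\vee\tilde x)+L^{\omega}(x\wedge\tilde x)\ \ge\
L^{\omega}(x)+L^{\tilde\omega}(\tilde x).
\]
\end{lemma}

\begin{proof}
Let $d=(\tilde x-x)^+$ and $q=(x-\tilde x)^+$. For $t\in[0,1]$ consider the parallel
paths
\[
\ell_t=x\wedge\tilde x+td,\qquad u_t=x+td=\ell_t+q .
\]
The first runs from $x\wedge\tilde x$ to $\tilde x$, and the second from $x$ to
$x\vee\tilde x$. Let $T^t$, $L^t$ and $\K_t$ correspond to the parameters
$\omega+t(\tilde\omega-\omega)$, and let $\dot b\ge0$ and $\dot\K\ge0$ be the
derivatives of $b$ and $\K$ in $t$. By monotonicity,
\[
T^t(u_t)\ge T^\omega(x)=x,\qquad
T^t(\ell_t)\le T^{\tilde\omega}(\tilde x)=\tilde x,\qquad
T^t(u_t)\ge T^t(\ell_t).
\]
So $T^t(u_t)-T^t(\ell_t)$ is at least $x-\tilde x$ and at least $0$. That is,
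\[
R_t:=T^t(u_t)-T^t(\ell_t)-q\ \ge\ 0 .
\]
Along either path $\xi_t$,
\[
\frac{d}{dt}L^t(\xi_t)=T^t(\xi_t)'\big(\dot b+\dot\K\xi_t+\K_td\big)
-\tfrac12\xi_t'\dot\K\xi_t-\xi_t'\K_td .
\]
Subtracting the two derivatives gives
\[
\frac{d}{dt}\big[L^t(u_t)-L^t(\ell_t)\big]
=(q+R_t)'\dot b+T^t(\ell_t)'\dot\K q+\tfrac12q'\dot\K q+R_t'\dot\K u_t+R_t'\K_td .
\]
Every term is nonnegative. Integrating over $[0,1]$ proves the lemma.
\end{proof}

In the setting of Lemma~\ref{l:exchange}, monotonicity gives
$T^{\tilde\omega}(x\vee\tilde x)\ge x\vee\tilde x$ and
$T^{\omega}(x\wedge\tilde x)\le x\wedge\tilde x$. Iterate $T^{\tilde\omega}$ from the
first point and $T^\omega$ from the second. The two lemmas give
\begin{equation}\label{e:key}
L^{\tilde\omega}\big((x\vee\tilde x)^\uparrow\big)
+L^{\omega}\big((x\wedge\tilde x)^\downarrow\big)\ \ge\
L^{\omega}(x)+L^{\tilde\omega}(\tilde x).
\end{equation}
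By \eqref{e:value}, all four terms are profits of stationary contracts. For
$\omega=\tilde\omega$ this is the inequality in (ii). If $x$ and $\tilde x$ are
optimal states, both states on the left must be optimal. So the optimal contracts
form a sublattice. The set of optimal states is compact, and any two of its elements
have an upper bound in it. An element with the largest sum of coordinates is
therefore the greatest element. The least element is obtained in the same way. \qed

\subsection{Proof of Proposition~\ref{p:cs}}

(i) Let $\omega\le\tilde\omega$, and let $x$ and $\tilde x$ be optimal states. The
right side of \eqref{e:key} is $V(\omega)+V(\tilde\omega)$. Hence
$(x\vee\tilde x)^\uparrow$ is optimal at $\tilde\omega$, and
$(x\wedge\tilde x)^\downarrow$ is optimal at $\omega$. If $\tilde x$ is the greatest
optimal state, then $x\le(x\vee\tilde x)^\uparrow\le\tilde x$. If $x$ is the least,
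then $x\le(x\wedge\tilde x)^\downarrow\le\tilde x$. So both extreme optimal states are
increasing in $\omega$, including in $s$. Therefore so are $e$, $p$, $y$ and, by
\eqref{e:reward}, $\alpha_ip_i$.

(ii) Let $\bar\alpha\le3/4$. If $z\ge e/2$, then $y\ge p/2$. In that case the second
entry of \eqref{e:T} exceeds half the first by at least
$\alpha_i(1-\alpha_i)p_i\ge0$. So every $T_\alpha$ preserves the set of states with
$z\ge e/2$, which contains $0$. On this set $T_\alpha$ is increasing in $\alpha$,
because
\begin{equation}\label{e:34}
y_i+(1-2\alpha_i)p_i\ \ge\ (\tfrac32-2\alpha_i)p_i\ \ge\ 0 .
\end{equation}
Iterating from $0$ shows that $x(\alpha)$ is increasing in $(\alpha,\omega)$. It does
not depend on $\kappa$. By \eqref{e:34}, the derivative in \eqref{e:env} is
increasing in $(y_i,p_i)$ on the convex set $\{y_i\ge p_i/2>0\}$. Hence
$\partial\Pi/\partial\alpha_i$ is increasing in $\alpha_j$ for $j\ne i$, in $\omega$
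and in $-\kappa$. Profit is thus supermodular in $\alpha$, with increasing differences
in $\alpha$ and $(\omega,-\kappa)$. The greatest maximizer of such a function is
increasing in the parameters \citep{T78}.

For the converse, take two workers with $\G=0$, $\theta=\one$ and a link of weight
$h$. Expanding \eqref{e:profit}, the term of first order in $h$ is
$h\alpha_1\alpha_2(3-\alpha_1-\alpha_2)$. The cross-partial is
$h(3-2\alpha_1-2\alpha_2)+O(h^2)$, which is negative for small $h$ if
$\alpha_1=\alpha_2>3/4$. \qed

\subsection{Proof of Proposition~\ref{p:global}}

Fix $(\theta,\HH,\G)$ and write $V(s)$ for optimal profit when $s\in[0,1]^n$. A
\emph{$k$-replica} of the firm has workers $(i,a)$, $a\in\{1,\dots,k\}$, each with
the parameters $\theta_i,\kappa_i,s_i$. For each linked pair it has a permutation
$\varphi_{ij}=\varphi_{ji}^{-1}$ of $\{1,\dots,k\}$, and $(i,a)$ is linked to
$(j,\varphi_{ij}(a))$ with weights $h_{ij},g_{ij},g_{ji}$. The row sums of every
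power of $\G+\HH$ are the same in the replica as in the firm. So the replica
satisfies Assumption~\ref{a:rho}, and the row sums of its matrix $(\I-\G-\HH)^{-1}$
are at most $B$.

\begin{lemma}\label{l:replica}
No contract earns more than $kV(s)$ in a $k$-replica.
\end{lemma}

\begin{proof}
Form a $k!$-replica with workers $(i,\tau)$, where $\tau$ ranges over the
permutations of $\{1,\dots,k\}$ and $(i,\tau)$ is linked to
$(j,\varphi_{ij}\circ\tau)$. Given a contract for the $k$-replica, give $(i,\tau)$ the
share of $(i,\tau(1))$. Copying efforts in the same way solves the equilibrium
equations. So the larger replica earns $(k-1)!$ times as much as the smaller one.

For each permutation $\upsilon$, the map $(i,\tau)\mapsto(i,\tau\circ\upsilon)$
preserves all parameters of the larger replica. Its greatest optimal state is
therefore invariant under these maps, and its greatest optimal contract gives all
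copies of $i$ the same share. Such a contract earns $k!$ times the profit of a
contract in the original firm, which is at most $k!\,V(s)$.
\end{proof}

Write $O^*(t)$ for a quantity whose absolute value is at most $t$ times a fixed
polynomial in $B$. Note that $p_i\le E_i\le B^2$ in every plan, and that the row sums
of $\G+\HH$ are at most $B$.

\paragraph{Step 1: A linear program.}
Fix a rational mesh $\Delta\in(0,1)$, and let $\lfloor\cdot\rfloor$ round down to a
multiple of $\Delta$. A \emph{grid plan} for unit $i$ consists of multiples of
$\Delta$, namely $\alpha_i\in[0,\bar\alpha]$ and $e_j\in[0,E_j]$ for $j=i$ and each
$j$ linked to $i$, such that
\[
|e_i-\alpha_i\hat p_i-\hat w_i|\le5B^2\Delta,\qquad\text{where }
\hat p_i=\theta_i+\sum_j\lfloor h_{ij}e_j\rfloor,\quad
\hat w_i=\sum_j\lfloor g_{ij}e_j\rfloor .
\]
Let $\hat\pi_i$ be $\pi_i$ computed with $\hat p_i$ and $\hat w_i$. The program
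chooses a distribution $\mu_i$ over the grid plans of each unit. For each linked pair,
$(e_i,e_j)$ must have the same distribution under $\mu_i$ and $\mu_j$. The objective
is $\Lambda_s(\mu)=\sum_i\mathbb E_{\mu_i}[\hat\pi_i+s_ie_i]$. We claim that there is
an $\eta=O^*(\Delta)$ such that
\begin{equation}\label{e:lp}
\big|\max_\mu\Lambda_s(\mu)-V(s)\big|\le\eta\qquad\text{for all }s\in[0,1]^n .
\end{equation}

Take any plan and round down its share and all its efforts, including $e_i$. The
error in $e_i=\alpha_i\hat p_i+\hat w_i$ is at most
$(1+B^2+B+2n)\Delta\le5B^2\Delta$. So the result is a grid plan, and
$\hat\pi_i=\pi_i+O^*(\Delta)$. Rounding the plans induced by an optimal contract gives
a feasible $\mu$ with $\Lambda_s(\mu)=V(s)+O^*(\Delta)$.

For the upper bound, the constraints have integer coefficients, so some optimal $\mu$
is rational. Let $k$ be a common denominator. Create $k$ copies of each worker $i$,
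and assign grid plans to them in the proportions $\mu_i$. For each linked pair, the
constraint lets us match the copies of $i$ with those of $j$ so that matched copies
propose the same $(e_i,e_j)$. This defines a $k$-replica and a contract for it. The
efforts that the copies plan for themselves satisfy each equilibrium equation of the
replica up to $7B^2\Delta$. They are therefore within $7B^3\Delta$ of the equilibrium
efforts. Hence the contract earns $k\,(\Lambda_s(\mu)+O^*(\Delta))$, and
Lemma~\ref{l:replica} gives \eqref{e:lp}.

\paragraph{Step 2: Proof of (i).}
Transfers sum to zero over the plans induced by any contract. If $\alpha$ satisfies
the condition, every contract therefore earns at most $\Pi(\alpha)+n\epsilon$ for
every $\epsilon>0$, and $\alpha$ is optimal.

Conversely, let $\alpha$ be optimal and set $s=0$. By linear programming duality there
are multipliers $t_{ij}(e_i,e_j)=-t_{ji}(e_j,e_i)$ on the grid such that
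\[
\sum_i\ \max_{\text{grid plans}}\Big[\hat\pi_i+\sum_jt_{ij}\Big]
=\max_\mu\Lambda_0(\mu)\le V+\eta .
\]
Extend them by $t_{ij}(e_i,e_j)=t_{ij}(\lfloor e_i\rfloor,\lfloor e_j\rfloor)$.
Rounding a plan does not change its transfers, so
$\sum_i\sup_{\text{plans}}[\pi_i+\sum_jt_{ij}]\le V+O^*(\Delta)$. At the plans induced
by $\alpha$ the brackets sum to $V$. Each of these plans is thus within $O^*(\Delta)$
of its supremum, and $\Delta$ is arbitrary.

\paragraph{Step 3: Solving the program.}
A unit may have exponentially many grid plans, but they are the paths of a small
acyclic graph. The first arc chooses $e_i$. The following arcs choose the efforts
$e_j$ of the linked workers in a fixed order. Each node records the position in that
order, the value of $e_i$, and the partial sums of $\lfloor h_{ij}e_j\rfloor$ and of
$\lfloor g_{ij}e_j\rfloor$. The last arc chooses an $\alpha_i$ that satisfies the
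tolerance. This graph has size polynomial in $B/\Delta$. A distribution over paths
gives a unit flow, and every unit flow decomposes into paths. The distributions of the
pairs $(e_i,e_j)$ and the objective are linear in the flow. So the program can be
solved in polynomial time.

\paragraph{Step 4: Recovering a contract.}
Let $e^+(s)$ be effort at the greatest optimal contract. It is increasing in $s$, by
the proof of Proposition~\ref{p:cs}(i). Keeping that contract when $s$ changes gives
\begin{equation}\label{e:sub1}
V(\tilde s)\ge V(s)+(\tilde s-s)'e^+(s).
\end{equation}
Let $\mu$ solve the program at $s$, and let $m_i=\mathbb E_{\mu_i}[e_i]$. Since
$\Lambda_{\tilde s}(\mu)=\Lambda_s(\mu)+(\tilde s-s)'m$, \eqref{e:lp} gives
\begin{equation}\label{e:sub2}
V(\tilde s)\ge V(s)+(\tilde s-s)'m-2\eta .
\end{equation}
Fix a positive integer $J$, and let $\nu=1/(2J^2)$. Solve the program at $s=t\one$ for
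each $t\in\{\nu,3\nu,\dots,(2J-1)\nu\}$. Let $s^\pm$ be $s$ with its $i$th entry
changed by $\pm\nu$. By \eqref{e:sub2} and \eqref{e:sub1},
\begin{align*}
\nu m_i-2\eta&\le V(s^+)-V(s)\le\nu e_i^+(s^+)\le\nu e_i^+((t+\nu)\one),\\
\nu m_i+2\eta&\ge V(s)-V(s^-)\ge\nu e_i^+(s^-)\ge\nu e_i^+((t-\nu)\one).
\end{align*}
Therefore
\[
\|m-e^+(t\one)\|_1\le\one'\big[e^+((t+\nu)\one)-e^+((t-\nu)\one)\big]+2n\eta/\nu .
\]
Over the $J$ values of $t$, the first terms on the right sum to at most $\one'E$. So
for some $t$ the right side is $O^*(1/J+J^2\Delta)$.

From $m$ define a contract by projecting $(m_i-(\G m)_i)/(\theta_i+(\HH m)_i)$ onto
$[0,\bar\alpha]$. Applied to $e^+(t\one)$, this map returns the greatest optimal
contract at $t\one$, whose profit at $s=0$ is at least $V-t\one'E\ge V-\one'E/J$. The
map is $O^*(1)$-Lipschitz on $[0,E]$ because $\theta_i\ge1/B$. Profit is
$O^*(1)$-Lipschitz in $\alpha$ because the row sums of $\CC$ are at most $B$. So one of
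the $J$ contracts earns $V-O^*(1/J+J^2\Delta)$. Evaluate all of them and return the
best. Choosing $J$, and then $1/\Delta$, polynomially large in $B$ and $1/\epsilon$
proves (ii). \qed

\subsection{Proof of Proposition~\ref{p:hard}}\label{app:hard}

We use the following known result \citep{AK00,CC06}. There is an $\epsilon_0>0$ such
that it is NP-hard to estimate the independence number $\iota(\Gamma)$ of a simple
$3$-regular graph $\Gamma$ on $m$ vertices to within $\epsilon_0m$.

With $\G=0$, each $e\ge0$ is implemented by exactly one contract,
$\alpha_i=e_i/p_i$. Its profit is
\[
P(e)=\theta'e+\tfrac12e'\HH e-\tfrac12e'e-\sum_i\frac{\kappa_ie_i^2}{2p_i^2}.
\]
We maximize $P$ over all $e\ge0$ and check that the maximizers respect the cap. A
maximizer is \emph{regular} if it is strictly positive and has a negative definite
Hessian.

The firm will consist of two-worker \emph{blocks}. One worker in each block is its
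\emph{port}, and links between blocks join ports. For real numbers $(\eta,\zeta)$,
perturb the stand-alone profit of a block by adding $\zeta$ to the port's $p_i$ in her
risk premium and adding the term $(\eta+\zeta/2)e_i$. The gradient of the perturbed
profit in $(\eta,\zeta)$ is
\[
\chi_i=\big(e_i,\ \tfrac12e_i+\kappa_ie_i^2/p_i^3\big)',
\]
where $p_i$ includes $\zeta$. Let
$\SW=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and let
$\delta_{ij}$ be the weights of the links between blocks. Differentiating $P$ gives
two facts:
\begin{enumerate}
\item[(a)] $\nabla P(e)=0$ if and only if each block is at a critical point of its
perturbed profit, with $(\eta,\zeta)'=\sum_j\delta_{ij}\SW\chi_j$ at its port $i$.
\item[(b)] $\partial P/\partial\delta_{ij}=\chi_i'\SW\chi_j$.
\end{enumerate}

\paragraph{Step 1: Switches.}
A \emph{switch} is the pair of Example~\ref{ex:pair}, with common parameter $\kappa$.
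Write its efforts as $u+d$ and $u-d$. The ratios $(u\pm d)/(1+h(u\mp d))$ are
nonnegative and convex in $d$, so their squares are convex. Hence $P$ is even in $d$
and $P_{dd}\le-2(1+h)$. All local maximizers have $d=0$, where $P_{ud}=0$. On that
line use the coordinate $\alpha=u/(1+hu)\in[0,1/h)$. Then
\[
\frac{dP}{d\alpha}=2\alpha\,(k(\alpha)-\kappa),\qquad
k(\alpha)=\frac{1-\alpha}{\alpha(1-h\alpha)^3}.
\]
For $h=4/5$ and $\alpha\in(0,1)$, $k'$ has the sign of $(2\alpha-1)(5-6\alpha)$.
Moreover $k(0+)=\infty$, $k(1/2)=125/27$, $k(5/6)=27/5$, and $k\le0$ for
$\alpha\ge1$. So for $\kappa\in(125/27,27/5)$ there are exactly two local maximizers.
Both are regular, and their shares satisfy
$0<\alpha_{\rm lo}<1/2$ and $5/6<\alpha_{\rm hi}<1$. The profit of the high one minus
that of the low one is
\[
\Omega(\kappa)=2\int_{\alpha_{\rm lo}}^{\alpha_{\rm hi}}\alpha\,(k(\alpha)-\kappa)\,d\alpha .
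\]
This is strictly decreasing, positive near $125/27$ and negative near $27/5$. At its
zero $\kappa^*$, the switch has exactly two global maximizers.

\paragraph{Step 2: Relays.}
Fix a rational $a$ with $1<a<\min\{\bar\alpha,3/2\}$, and let $\bar p=1/(2a-1)>1/2$. A
\emph{relay} has a port with $\theta_1=\bar p-\frac12$ and $\kappa_1=\bar p^2/(2a)$, a
partner with $\theta_2=R$ and $\kappa_2=R^3$, and a link of weight $\frac12$. Here $R$
is a large integer. Since $p_2=R+e_1/2$, completing the square gives
\begin{equation}\label{e:square}
Re_2-\frac{R^3e_2^2}{2p_2^2}
=\frac R2+\frac{e_1}2+\frac{e_1^2}{8R}
-\frac{R^3}{2p_2^2}\Big(e_2-\frac{p_2^2}{R^2}\Big)^2 .
\end{equation}
The other terms of $P$ do not depend on $R$. So $P-R/2$ is bounded above by a fixed
strictly concave quadratic, and it equals $-\frac12$ at $e=(0,1)$. The maximizers
therefore stay bounded as $R\to\infty$. By \eqref{e:square} they satisfy $e_2\to1$.
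Comparing them with the points where the square vanishes shows that $e_1$ tends to the
maximizer of
\[
(\bar p+\tfrac12)e_1-\tfrac12(1+\kappa_1/\bar p^2)e_1^2,
\]
which is $a\bar p$. So the two shares tend to $a$ and $0$.

On bounded sets, $P_{11}=-(1+\kappa_1/p_1^2)+O(1/R)$, $P_{12}=O(1)$ and
$P_{22}=-R+O(1)$. For large $R$ the Hessian is thus negative definite on a box that
contains all maximizers. The maximizer is then unique and regular, and minus the
inverse Hessian there tends to $\operatorname{diag}(\frac{2a}{2a+1},0)$.

By the implicit function theorem, this critical point moves smoothly with
$(\eta,\zeta)$. Let $\M$ be the derivative of the port's $\chi$ with respect to
$(\eta,\zeta)$ at $0$. It is the Hessian of the critical value of the perturbed
profit, so it is symmetric. At the maximizer, the perturbed profit has
\[
P_{\eta1}=1,\quad P_{\zeta1}\to\tfrac32,\quad P_{\zeta2}=O(1),\quad
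P_{\zeta\zeta}\to-\tfrac32a,\quad P_{\eta2}=P_{\eta\eta}=P_{\eta\zeta}=0 .
\]
Hence
\[
\M\ \to\ \frac{2a}{2a+1}\begin{pmatrix}1&\frac32\\[2pt] \frac32&\frac94\end{pmatrix}
-\begin{pmatrix}0&0\\0&\frac32a\end{pmatrix}
=\frac{2a}{2a+1}\begin{pmatrix}1&\frac32\\[2pt] \frac32&\frac32(1-a)\end{pmatrix}.
\]
Fix $R$ so large that the maximizer is unique and regular, both shares are below
$\bar\alpha$, and $M_{11}>0>M_{22}$.

\paragraph{Step 3: A chain reverses the sign.}
Let $\Xi(\kappa)=\chi^{\rm hi}-\chi^{\rm lo}$ be the change in $\chi$ between the two
local maximizers of a switch. Its first entry is positive. Define
\[
\gamma_\ell(\kappa)=\Xi'\,\SW(\M\SW)^\ell\,\Xi,\qquad \ell=0,1,\dots
\]
The eigenvalues of $\M\SW$ are $M_{12}\pm\sqrt{M_{11}M_{22}}$, which are not real. So
$\gamma_\ell(\kappa^*)=c_0\varrho^\ell\cos(\ell\vartheta+\vartheta_0)$, with
$\varrho>0$ and $0<\vartheta<\pi$. Also $c_0\ne0$, because $\gamma_0=2\Xi_1\Xi_2$, and
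if this is zero then $\gamma_1=M_{22}\Xi_1^2\ne0$. Steps of size $\vartheta<\pi$ cannot
skip an open half-period of the cosine. We can thus fix $\ell\ge1$ with
$\gamma_\ell(\kappa^*)<0$.

\paragraph{Step 4: The firm and its maximizers.}
Place a switch at each vertex of $\Gamma$. Replace each edge by a path that runs from
port to port through $\ell$ new relays. Give all $\ell+1$ links of each path the weight
$\delta\le1/30$. The firm has $n=(2+3\ell)m$ workers, each with at most four links,
and the row sums of $\HH$ are at most $9/10$. We take $\kappa$ near $\kappa^*$. All
constants below are independent of $\Gamma$.

We first bound efforts at a global maximizer $e$. Write $e_Q$ and $\theta_Q$ for the
entries of a block $Q$, and $|\cdot|$ for the Euclidean norm. Let
$Z=20(1+\max_Q|\theta_Q|)$. Set to zero the efforts in all blocks with $|e_Q|>Z$.
Their risk premia vanish. A link from a port $i$ in such a block to a port $j$ in an
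untouched block loses output of at most $\delta Ze_i$, and it raises $j$'s premium by
at most $\kappa_jZ^2\delta e_i/\theta_j^3$. The eigenvalues of $\I-\HH$ are at least
$1/10$. So, for some constant $c_1$, profit rises by at least
\[
\sum_{Q:\,|e_Q|>Z}|e_Q|\,\Big(\tfrac1{20}|e_Q|-|\theta_Q|-c_1\delta\Big).
\]
For $\delta<1/c_1$ each term is positive. Hence $|e_Q|\le Z$ for every block.

Now replace the efforts of one block by a stand-alone maximizer. Profit changes by the
change in that block's stand-alone profit plus $O(\delta)$. So at $e$, each block is
within $O(\delta+|\kappa-\kappa^*|)$ of its largest stand-alone profit at $\kappa^*$.
For $\xi\in\{0,1\}^m$, let $e^\xi$ put every relay at its maximizer, and put switch
$v$ at its high maximizer for $\kappa^*$ if $\xi_v=1$ and at its low one otherwise. By
compactness, for every $r>0$, if $\delta$ and $|\kappa-\kappa^*|$ are small enough,
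then $\|e-e^\xi\|_\infty<r$ for some $\xi$.

Next let each link between blocks have its own complex weight. Let $\mathbf Q$ be the
block-diagonal Hessian of $P$ at $e^\xi$ when these weights are zero and
$\kappa=\kappa^*$. Consider the map $e\mapsto e-\mathbf Q^{-1}\nabla P(e)$. Each of its
coordinates is one of a fixed finite list of rational functions of boundedly many
variables. At zero weights and $\kappa=\kappa^*$, the map fixes $e^\xi$ and its
derivative in $e$ vanishes there. So for small $r$ there is a $\delta_0>0$ with the
following property. If all weights and $\kappa-\kappa^*$ have modulus at most
$\delta_0$, the map is a $\frac12$-contraction of the complex ball
$\|e-e^\xi\|_\infty\le r$ into itself.

Its fixed point is the only critical point of $P$ in that ball. As a uniform limit of
iterates, it is holomorphic in the parameters and real when they are real. Its profit
$V_\xi$ is holomorphic, and $|V_\xi|=O(m)$. For small $r$ and $\delta_0$, the real
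points of the ball are positive and respect the cap. The global maximizer is therefore
one of these critical points, and each of them is feasible. We conclude that, for
small $\delta$ and $|\kappa-\kappa^*|$,
\[
V=\max_\xi V_\xi .
\]

\paragraph{Step 5: Expansion.}
Expand $V_\xi$ in the link weights. If some weights are zero, then by uniqueness of the
critical point $V_\xi$ is a sum over the connected components that remain. So a
nonconstant monomial can appear only if its links form a connected set, and its
coefficient depends only on the blocks that they touch. A connected monomial of degree
at most $\ell+1$ touches at most one switch, unless it is the product
$\delta_{(0)}\cdots\delta_{(\ell)}$ of the weights along one whole path.

Consider such a path from switch $u$ to switch $v$, with all other weights zero. Number
its ports $0,\dots,\ell+1$, so that $\delta_{(j)}$ joins ports $j$ and $j+1$. Let
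$1\le j\le\ell$ and $\delta_{(j)}=0$. By (a), the derivative of $\chi_j$ with respect to
$\delta_{(j-1)}$ at $\delta_{(j-1)}=0$ is $\M\SW\chi_{j-1}$. By induction, the
coefficient of $\delta_{(0)}\cdots\delta_{(\ell-1)}$ in $\chi_\ell$ is
$(\M\SW)^\ell(\chi^{\rm lo}+\xi_u\Xi)$. By (b) and the envelope theorem, the coefficient
of the whole product in $V_\xi$ is
\[
(\chi^{\rm lo}+\xi_v\Xi)'\,\SW(\M\SW)^\ell\,(\chi^{\rm lo}+\xi_u\Xi).
\]
This is symmetric in $u$ and $v$, and the coefficient of $\xi_u\xi_v$ is
$\gamma_\ell(\kappa)$.

Set all weights equal to $\delta$. Since $\Gamma$ is regular, the terms that depend on a
single switch are the same for every switch. Cauchy's estimate bounds the terms of degree
above $\ell+1$. So there are continuous functions $\lambda_0$ and $\lambda_1$, independent
of $\Gamma$, with $\lambda_1(0,\kappa)=\Omega(\kappa)$ and
\begin{equation}\label{e:ising}
V_\xi=m\lambda_0(\delta,\kappa)+\lambda_1(\delta,\kappa)\sum_v\xi_v
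+\gamma_\ell(\kappa)\,\delta^{\ell+1}\sum_{uv\in\Gamma}\xi_u\xi_v+O(m\delta^{\ell+2}),
\end{equation}
uniformly in $\xi$ and in $\kappa$ near $\kappa^*$.

\paragraph{Step 6: The reduction.}
Choose $\gamma>0$ and a small closed interval around $\kappa^*$ on which Steps 4 and 5
apply and $\gamma_\ell\le-3\gamma$. The function $\Omega$ has opposite signs at its
endpoints. So for every small rational $\delta$, the interval contains a rational $\kappa$
with
\[
\gamma\delta^{\ell+1}<\lambda_1(\delta,\kappa)<2\gamma\delta^{\ell+1}.
\]
If two adjacent switches are high, lowering one of them increases the explicit part of
\eqref{e:ising}. That part is therefore maximized by a largest independent set, and
\[
\frac{V-m\lambda_0}{\lambda_1}=\iota(\Gamma)+O(m\delta).
\]
Fix $\delta$, and with it $\kappa$, so that the error is below $\epsilon_0m/3$. Let
$\epsilon=\epsilon_0\lambda_1/(3(2+3\ell))$. The profit of a given contract is computed by
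solving a linear system. If it is within $\epsilon n$ of $V$, then together with fixed
rational approximations of $\lambda_0$ and $\lambda_1$ it determines $\iota(\Gamma)$ to
within $\epsilon_0m$. This proves hardness.

Finally, repeat the construction with $\Gamma$ a single edge, which is also a regular
graph. The ports of the two switches are interchangeable. The configurations with exactly
one high switch beat the other two by at least
$\gamma\delta^{\ell+1}-O(\delta^{\ell+2})$, which is positive for small $\delta$. So the
two ports exert different efforts at every optimum. \qed

\subsection{Proof of Proposition~\ref{p:design}}

Move the parameters along a segment in a nonnegative direction. As a maximum of uniformly
smooth functions, $V$ is Lipschitz on the segment. At an interior point where $V$ is
differentiable, its derivative equals that of $\Pi(\alpha)$ for any optimal $\alpha$ held
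fixed. Take the greatest optimal contract, with state $x$. By \eqref{e:grad} and
\eqref{e:env}, the derivative is
\[
T_\alpha(x)'(\dot b+\dot\K x)-\tfrac12x'\dot\K x=x'\dot b+\tfrac12x'\dot\K x .
\]
This is nonnegative and increasing in $x$, so $V$ is increasing. The segment from
$\tilde\omega$ to $\omega\vee\tilde\omega$ is an upward translate of the segment from
$\omega\wedge\tilde\omega$ to $\omega$. By the proof of Proposition~\ref{p:cs}(i), $x$ is
larger on the first segment than at the corresponding point of the second. Integrating
gives
$V(\omega\vee\tilde\omega)-V(\tilde\omega)\ge V(\omega)-V(\omega\wedge\tilde\omega)$. \qed

\subsection{Proof of Corollary~\ref{c:hire}}

Let $\omega_S$ keep all workers but only the links inside $S$. Then
$V(\omega_S)=V(S)+\sum_{i\notin S}V(\{i\})$. For two sets $S$ and $S'$ we have
$\omega_S\wedge\omega_{S'}=\omega_{S\cap S'}$ and
$\omega_S\vee\omega_{S'}\le\omega_{S\cup S'}$. Proposition~\ref{p:design} gives
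$V(S\cup S')+V(S\cap S')\ge V(S)+V(S')$. Now let $S$ be optimal for outside options $U$,
and $S'$ for $U'\le U$. By this inequality, $S\cap S'$ is optimal for $U$ and $S\cup S'$
is optimal for $U'$. Both remaining claims follow. \qed

\subsection{Proof of Corollary~\ref{c:equal}}

A relabeling that preserves the parameters permutes the optimal states and preserves their
order, so it fixes the greatest one. This proves the first claim.

For the second, Birkhoff's theorem writes $\HH=\sum_\varphi h_\varphi\mathbf P_\varphi$ and
$\G=\sum_\varphi g_\varphi\mathbf P_\varphi$ with nonnegative weights. Here $\varphi$ ranges
over the permutations of $N$, and $\mathbf P_\varphi$ has ones in the entries
$(i,\varphi(i))$. The identity has weight zero. Since $\HH$ is symmetric, we may take
$h_\varphi=h_{\varphi^{-1}}$.

Form a firm whose workers are the permutations $\tau$ of $N$, all with parameters
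$\theta_0$ and $\kappa_0$. Put the weights $h_\varphi$ and $g_\varphi$ in the entry
$(\tau,\varphi\circ\tau)$ of its two networks. Their row sums are $h$ and $g$, and
$g+h<1$. Given a contract for the original firm, give $\tau$ the share of worker
$\tau(1)$. Efforts are copied in the same way, so profit per worker is unchanged. All
workers of the new firm are interchangeable through the maps
$\tau\mapsto\tau\circ\upsilon$, so a common share is optimal there. A common share $\alpha$
yields the effort $\alpha\theta_0/(1-g-\alpha h)$ and the stated profit per worker in both
firms. Hence a common share is optimal in the original firm. Efforts and costs are then
equal across workers, and so are the fixed payments. \qed

\end{document}
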